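# Attractors and a sharp sonic threshold in self-similar Einstein-æther models with perfect fluid and scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timelike self-similar spherically symmetric Einstein-æther models with a tilted perfect fluid and an exponential scalar field form a five-dimensional dynamical system. We find all of its equilibria and all of its hyperbolic sinks, for all parameter values. One sink is subsonic, and whenever it exists it attracts an open set of solutions with a regular centre. For the fluid alone, with $1<\gamma<2$ and æther coupling $C_2\neq1$, every solution followed outwards either reaches the sonic surface or converges to an equilibrium. In that model, solutions with a regular centre and no sonic point exist if and only if $C_2\ge(\gamma^2+4\gamma-4)/(4\gamma(\gamma-1))$.

## Introduction

Self-similar solutions are used in astrophysics and cosmology to model collapse, voids and inhomogeneous expansion. In spherical symmetry they obey ordinary differential equations. These are singular on the *sonic surface*, where the fluid crosses the homothetic frame at the speed of sound, and most solutions that reach it cannot be continued smoothly.

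Einstein-æther theory adds a unit timelike vector field to General Relativity. In the models considered here its effect is carried by one constant $C_2>0$, and $C_2=1$ gives General Relativity.

### State of the art

Goliath, Nilsson and Uggla [3] analysed the fluid models of General Relativity by linearization, monotone functions and numerical integration. Coley and Goliath [4] added an exponential scalar field. Guo, Hadžić and Jang [6] constructed relativistic solutions that cross the sonic surface smoothly. Static æther models were treated in [5].

Millano [1] derived the self-similar æther system and studied the local stability of its equilibria. With a scalar field he treated four invariant sets, and left the general system and its dust version open [1, §4.4]. The subsequent article [2] also treats particular cases. We know of no later solution of that problem, and of no global convergence theorem for these models.

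The **research questions** are therefore the following.

- What are the equilibria and attractors of the full system?
- Do solutions converge to them, in particular those with a regular centre?

The **general objective** is to answer both by analytical methods.

**Scientific novelty**

- ✓ All equilibria and hyperbolic sinks of the five-dimensional system are found, dust included (Theorems 4.1 and 4.2).
- ✓ The local analysis of the fluid model is replaced by a global one (Theorem 3.1).
- ✓ The point $P_8$, listed as a saddle in [1], is a sink above an explicit coupling. The same coupling is the exact threshold for regular solutions without a sonic point (Theorem 3.2).
- ✓ With a scalar field, such solutions exist whenever there is a subsonic sink (Theorem 4.3).

The **structure** is as follows. Section 1 collects tools and Section 2 gives the equations. Section 3 treats the fluid, Section 4 adds the scalar field, and Section 5 concludes.

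## 1. Dynamical systems theory

Three standard facts will be used.

- The basin of a hyperbolic sink is open.
- The unstable curves of the points of a normally hyperbolic manifold of equilibria are smooth and depend continuously on the point [8].
- A uniformly continuous integrable function on a half-line tends to zero (Barbalat's lemma).

The *index* of a hyperbolic equilibrium is its number of eigenvalues with positive real part. The first lemma adapts the usual monotonicity argument for planar cooperative systems [9].

**Lemma 1.1.** Let $a,\epsilon$ be $C^1$ on a half-line, with $\epsilon'=c_1a+c_2\epsilon$, where $c_1>0$ and $c_2$ are continuous. Suppose $a'>0$ whenever $a=0$ and $\epsilon\ge0$. Then $\epsilon$ eventually has a fixed sign.

*Proof.* If $a\ge0$ at a zero of $\epsilon$, then $a>0$ just afterwards. While $a>0$ we have $\epsilon>0$, so $a$ cannot return to zero. If there is no such zero, then $\epsilon'<0$ at every zero, and there is at most one. ∎

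**Lemma 1.2.** Let $p_1,p_2$ be real polynomials with $\operatorname{Im}p_j(i\xi)>0$ for $\xi>0$. Let $d\ge0$ and $p_1(0)p_2(0)\notin[0,d]$. Then $p_1p_2-d$ has no roots on the imaginary axis, and has as many roots in the right half-plane as $p_1p_2$.

*Proof.* A product of two numbers in the open upper half-plane never lies in $[0,\infty)$. So no root meets the imaginary axis as $d$ decreases to zero. ∎

## 2. Einstein-æther theory

This section rewrites the model of [1] in variables suited to global arguments.

### 2.1 Diagonal homothetic formulation

The metric is
$$ds^2=e^{2t}N(y)^2\left[-dt^2+dy^2+r(y)^2d\Omega^2\right].$$
The æther is parallel to $\partial_t$. As in [1], its couplings satisfy $c_a=3c_\theta$, and $C:=C_2=1+3c_\theta>0$. The fluid has density $\mu_f$, pressure $(\gamma-1)\mu_f$ with $1\le\gamma<2$, and tilt $v$.

The scalar field is $\phi=\lambda t+\psi(y)$, with potential $V=V_0e^{-2\phi/\lambda}$ and $V_0\ge0$. (In [1] the term $\lambda t$ is printed with the opposite sign. The differential equations there correspond to the sign used here and in [4].)

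Define the constants
$$\ell=\tfrac{\lambda^2}2,\quad\omega=\gamma-1,\quad\bar\omega=2-\gamma,\quad s=\sqrt\omega,\quad\alpha=\tfrac{\bar\omega}\gamma,\quad\beta=2-\alpha,\quad b=\tfrac{2s}\gamma .$$
They satisfy $b^2+\alpha^2=1$, $bs=1-\alpha$, $b-s=\alpha s$ and $\beta-\alpha\omega=\gamma$.

With $'=d/dy$, the variables are
$$n=\frac{N'}N,\quad m=\frac{(Nr)'}{Nr},\quad h=m+n,\quad k=\frac1{r^2},\quad z=\frac{\psi'}\lambda,\quad W=e^{2t}N^2V,$$
$$u=-v,\quad x=u^2,\quad\rho=e^{2t}N^2\mu_f,\quad q=\frac{\gamma\rho u}{1-x}.$$
Thus $u>0$ means inflow, $q$ is the energy flux, and the sonic surface is $x=\omega$. We abbreviate
$$D=\beta+\alpha x,\quad M(u)=\frac D{2u},\quad\Pi(u)=\frac{\omega+x}{\gamma u},\quad R_u(n)=1+2\Pi(u)n+n^2,$$
$$a=M(u)-m,\quad\epsilon=u-n,\quad G=2\omega m-\bar\omega n,\quad T=\omega\ln|u|+\tfrac{\bar\omega}2\ln(1-x).$$
On $(0,1]$, $M$ decreases to $1$ and $\Pi\ge b$. Since $dT/du=(\omega-x)/(u(1-x))$, the function $T$ is largest on the sonic surface.

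The equations of [1, §4.1] become the following.

**Propagation equations:**
$$k'=2(n-m)k,\qquad W'=2(n-z)W,\qquad z'=2-2mz-W/\ell,\tag{2.1}$$
$$q'=2aq,\qquad T'=2\omega a-\bar\omega\epsilon=\omega\beta/u-\alpha u-G,\tag{2.2}$$
$$h'=2nh-k-2Cn^2-2\ell z^2-qu.\tag{2.3}$$

**Constraints:**
$$q=2(Cn-\ell z),\qquad h^2=CR_u(n)+\ell R_u(-z)+k-W.\tag{2.4}$$

The normalized variables of [1] are
$$\Sigma=-n/h,\quad A=1/h,\quad K=k/h^2,\quad U=\sqrt\ell\,z/h,\quad w^2=W/h^2,\quad d\eta=h\,dy,$$
where $U$ is called $u$ there. The region $A>0$ is therefore $h>0$, with coordinates $(k,W,z,q,u)$. This change of variables preserves the signs of the real parts of eigenvalues. For $\gamma>1$ the system is regular at $u=0$ when $\rho$ replaces $q$, and there $u'=\beta$.

### 2.2 Three identities

Equations (2.1) and (2.2) give
$$X:=\tfrac\omega\gamma\ln\rho-\tfrac12\ln(1-x),\qquad X'=\alpha\epsilon,\tag{2.5}$$
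and, for $u>0$ and $p=(3\omega-1)/\bar\omega$,
$$F:=\frac{k\,(q/u)^p}{u(1-x)},\qquad F'=-\beta\,\frac{1-x}u\,F\le-\beta kq^p.\tag{2.6}$$
The first is Bernoulli's law. The second is a power of the monotone function used in [3, 4].

Since $d(q\Pi)=u\,dq+\gamma\rho\,dX$, the differential of (2.4) is
$$h\,dh=C(n+u)\,dn+\ell(z-u)\,dz+\tfrac12(\gamma\rho\,dX+dk-dW).\tag{2.7}$$

### 2.3 Regular centres

Let $\gamma>1$. A solution has a *regular centre* if $N,\ r/y,\ \psi,\ \rho,\ u/y$ are smooth and even at $y=0$, with $N(0)>0$ and $r'(0)=1$.

**Lemma 2.1.** For each pair $\rho_0,W_0\ge0$ exactly one orbit has a regular centre with $\rho(0)=\rho_0$ and $W(0)=W_0$. It depends continuously on these values, and
$$u=\tfrac13\beta r+O(r^3),\qquad z=\tfrac13(2-W_0/\ell)r+O(r^3),\qquad m=1/r+O(r).$$

*Proof.* Put $\hat u=u/r$ and $\hat z=z/r$, and let a dot denote $r\,d/dy$. By (2.4), $rm=1+O(r^2)$. Hence
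$$\dot r=r+O(r^3),\quad\dot{\hat u}=\beta-3\hat u+O(r^2),\quad\dot{\hat z}=2-W/\ell-3\hat z+O(r^2),\quad\dot\rho,\dot W=O(r^2).$$
This system is analytic and symmetric under $r\to-r$. It has a surface of equilibria in $r=0$ with normal eigenvalues $1,-3,-3$. The required orbits are the unstable curves of its points. ∎

## 3. Model with perfect fluid

In this section $\ell=W=0$, the variable $z$ is dropped, and $1<\gamma<2$. Then $q=2Cn$ and $h^2\ge C(1+n^2)+k$.

### 3.1 Global dynamics

Solutions have $k,\rho,h>0$ and $|u|<1$. They are followed on the maximal interval $[y_0,y_+)$ on which $x\ne\omega$. A solution is *global* if $y_+=\infty$. It *reaches the sonic surface* if $y_+<\infty$ and $x\to\omega$.

If $h$ is bounded on bounded intervals, one of these two cases occurs. Indeed, by (2.1), (2.2) and (2.5), $\ln k$, $X$ and $u$ then have finite limits at a finite $y_+$, and the limit of $|u|$ is less than $1$.

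The relevant equilibria of [1] all have $k=0$.

1. $P_5$ and $P_6$ have $n=0$, $m=\sqrt C$, and $u=-1$ and $u=1$ respectively.
2. $P_{10}$ has $n=0$, $m=\sqrt C$, and $u$ equal to the negative root of $T'=0$.
3. $P_8$ has $a=\epsilon=0$. Since $R_u(u)=D+2x=2u(M+u)$, the constraint gives $D+2x=4Cx$, that is, $x=x_8:=\beta/(4C-2-\alpha)$.

We have $0<x_8<1$ exactly when $C>1$. We have $0<x_8\le\omega$ exactly when $C\ge C_*$, where
$$C_*=\frac{\gamma^2+4\gamma-4}{4\gamma(\gamma-1)}>1 .$$

**Theorem 3.1.**

1. A solution with $u<-s$ is global and converges to $P_5$ or $P_{10}$. A solution with $-s<u\le0$ enters $0<u<s$.
2. A solution with $0<u<s$ reaches the sonic surface or converges to $P_8$. The latter requires $C\ge C_*$.
3. A solution with $u>s$ reaches the sonic surface if $C<1$. If $C>1$, it reaches the sonic surface or converges to $P_6$ or $P_8$.

*Proof.* **Outflow.** For $u<0$ we have $n<0$, $m\ge\sqrt C$, $G>0$ and $h'<0$. So $h$ is bounded, and $n$ and $k$ decay exponentially. Also
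$$u'=\frac{1-x}{\omega-x}\,(\omega\beta-Gu-\alpha u^2).$$
The last factor is at least $\omega\beta-\alpha u^2$. Hence $u'\ge\beta-\alpha$ on $(-s,0]$, while solutions with $u<-s$ are repelled from the sonic surface.

For the latter solutions $G\to2\omega\sqrt C$. The limiting quadratic has a single negative root $u_-<-s$, and the sign of $u'$ gives $u\to\max(-1,u_-)$.

**Preliminaries for inflow.** For $u>0$,
$$e^{\gamma X/\omega}=\frac{2C}\gamma\,\frac nu\,(1-x)^{-\bar\omega/2\omega}.\tag{3.1}$$
Equations (2.2) and (2.7) give, with $c_2$ continuous,
$$\epsilon'=\frac{2\bar\omega u^3}{\omega-x}\,a+c_2\epsilon,\qquad a'\big|_{a=0}=\frac{\alpha(1-x)}{2u}\left[\frac{\gamma(\beta-\alpha x)}{\omega-x}-\frac qh\right]\epsilon+\frac kh\,(M-u+\epsilon).\tag{3.2}$$

*Claim.* A global solution converges to $P_8$ if $k\to0$, the functions $h$, $1/u$, $X$ are bounded, and $\epsilon$ eventually has a fixed sign.

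By (2.5), $\epsilon$ is integrable. It is uniformly continuous, because $n'$ and $T'$ are bounded and $u$ is a uniformly continuous function of $T$. So $\epsilon\to0$. By (3.1), $u$ and $n$ then have a common limit in $(0,1)$. Thus $a$ converges, and its limit is zero because $n'=2an$. This proves the claim.

**Subsonic inflow.** Here $1-x\in(\bar\omega,1)$ and $X'=\alpha u(1-n/u)$. By (3.1), $X$ and $\ln(n/u)$ are bounded. So $k\le\text{const}\cdot F$, which decays exponentially by (2.6). Hence $h$ is bounded, and so is $1/u$, because $u'>0$ for small $u$.

If $a=0$ and $\epsilon\ge0$, then $h\le M+u<\gamma/u$. Using $h^2\ge q\Pi$,
$$\frac qh\le\frac h\Pi<\frac{\gamma^2}{\omega+x}<\frac{\gamma(\beta-\alpha x)}{\omega-x}.$$
So $a'>0$ there. For a global solution, Lemma 1.1 and the claim give convergence to $P_8$, and then $x_8\le\omega$.

**Supersonic inflow.** Here $\Pi\le1$, so $\omega\rho\le2Cn$ and
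$$h^2(1-K)\le C(1+n)^2.\tag{3.3}$$
From (2.1), (2.3) and (2.4),
$$(\ln K)'=\tfrac2h(Cn^2-C-\omega\rho)\ge2Cn^2/h-6\sqrt C .$$
On bounded intervals $K\le1$ is therefore bounded away from zero, and $n^2/h$ is integrable. Since $(\ln k)'=4n-2h\le2n^2/h$, both $k$ and $h$ are bounded there.

Suppose the solution is global. We first show $K\to0$. By (2.6), $\int K|\Sigma|^ph^{1+p}\,d\eta<\infty$, and $1+p>0$. So $K|\Sigma|^{p+2}$ is integrable in $\eta$. Its $\eta$-derivative is bounded, hence $K\Sigma\to0$. Then
$$\frac{dK}{d\eta}=2K\left(K-1+2C\Sigma^2+2C|\Sigma|u/h\right)=-2K(1-K)+o(1),$$
so $K\to0$ or $K\to1$. In the second case (2.4) forces $h\to\infty$ and $\Sigma\to0$, whereas (2.3) gives $d\ln h/d\eta\to-1$. Thus $K\to0$.

Let $C<1$. By (3.3), eventually $h\le\kappa(1+n)$ for some $\kappa<1$. Then $n'\ge2(1-\kappa)n(1+n)$, and $n$ blows up at finite $y$. So no solution is global.

Let $C>1$. Since $a\le M(s)-(\sqrt C-1)n$, the function $n$ is bounded. By (3.3), $h$ is bounded and $k\to0$. As $u\to1$ we have $M\to1$ and $\liminf m\ge\sqrt C$. So there is $\delta>0$ with $a\le-\delta$ whenever $u\ge1-\delta$.

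It follows that, at zeros of $a$, the coefficient of $\epsilon$ in the first term of $a'$ in (3.2) is below a negative constant. Since $k\to0$ and $M>u$, Lemma 1.1 applies to $(a,-\epsilon)$ for large $y$. Hence $X$ is eventually monotone.

If $X$ decreases, then $n>u$ and (3.1) bounds it below. If $X$ is bounded, the claim gives $P_8$. If $X\to\infty$, then (3.1) gives $u\to1$, so $a\le-\delta$ and $n\to0$. The limit is then $P_6$. ∎

### 3.2 Solutions with a regular centre

**Theorem 3.2.** If $C<C_*$, every solution with a regular centre and $\rho_0>0$ reaches the sonic surface. If $C\ge C_*$, every such solution with
$$\rho_0<\rho_*:=\frac{2C}\gamma\,\bar\omega^{-\bar\omega/2\omega}$$
is global and subsonic, and converges to $P_8$. If $C\ge\gamma^2/(4\omega^2)$, this holds for every $\rho_0>0$.

*Proof.* These solutions start in $0<u<s$. By Theorem 3.1 it only remains to exclude the sonic surface in the last two statements.

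Suppose it is reached. There $T$ is maximal, so $T'\ge0$. At $u=s$ we have $T'=2\omega\,(b+n/(bs)-h)$. Since $k>0$,
$$\sqrt{CR_s(n)}<h\le b+\frac n{bs},\qquad R_s(n)=(n+b)^2+\alpha^2.\tag{3.4}$$
This is impossible if $\sqrt C\ge1/(bs)=\gamma/(2\omega)$.

Now let $C\ge C_*$ and $\rho_0<\rho_*$. The function $e^{\gamma X/\omega}$ starts at $\rho_0$. It stays below $\rho_*$, because at that level (3.1) gives $n>u$ and so $X'<0$. Hence $n\le s$ at the sonic point.

Put $h_s=M(s)+s=b+1/b$. Then $R_s(s)=2sh_s$ and $C_*=h_s/(2s)$. The convex function $\sqrt{C_*R_s(n)}$ equals $b+n/(bs)$ at $n=s$, where its slope is $(s+b)/(2s)\le1/(bs)$. It therefore lies above that line for $n\le s$, contradicting (3.4). ∎

### 3.3 Discussion

For radiation $C_*=7/4$ and $\rho_*=9C/4$, and every central density is allowed once $C\ge4$.

The case $\tau=0$ of §4.1.3 shows that $P_8$ is a saddle for $1<C<C_*$ and a sink for $C>C_*$. This corrects its classification in [1], as can be checked directly in the three-dimensional system given there. For $\gamma=4/3$ and $C=5/2$, the point $(\Sigma,A,v)=(-1/5,\,1/\sqrt5,\,-1/\sqrt5)$ has characteristic polynomial $(\mu+\frac65)(\mu^2+\frac{18}5\mu+\frac65)$.

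In the conventions of [7], $C=1-c_{14}/2$, and the spin-0 æther mode has positive energy exactly for $0<C<1$. In that range Theorem 3.1 shows that every inflowing solution reaches the sonic surface. The global solutions of Theorem 3.2 lie in the negative-energy range.

## 4. Model with scalar field

Now $\ell>0$ and $1\le\gamma<2$. The state space is given by $A,K,w\ge0$, nonnegative fluid density, $0<|v|\le1$ and $v^2\ne\omega$.

### 4.1 Equilibrium points

Define
$$m_2^2=C+\ell-\frac\ell C,\qquad n_2=\frac\ell{Cm_2},\qquad c(x)=1+(1-x)\left(\frac\beta{4x}-\frac{\alpha\ell}{D^2}\right),$$
with $m_2>0$ whenever $m_2^2>0$. Let $u_+>0>u_-$ be the roots of $\omega\beta/u-\alpha u=G$. For dust the only root is $u_+=n$, when $n>0$.

**Theorem 4.1.** For $C\ne1,\ell$ the equilibria are exactly the following.

**I. Points with $A>0$ and $q=0$.** Each occurs with $u=\pm1$, and with $u=u_\pm$ when these lie in the state space.

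| Label | Coordinates | Existence | Three eigenvalues |
|---|---|---|---|
| $Q_0$ | $m=\sqrt{C-\ell}$, $n=z=k=0$, $W=2\ell$ | $C>\ell$ | $-2m$; roots of $\mu^2+2m\mu-4(1-\ell/C)$ |
| $Q_1$ | $m=n=1/z=\sqrt{\ell/C}$, $k=4\ell/C-2C-2\ell$, $W=0$ | $C^2+C\ell<2\ell$ | $2(n-z)$; roots of $\mu^2+2m\mu+2k$ |
| $Q_2$ | $m=1/z=m_2$, $n=n_2$, $k=W=0$ | $C^2+C\ell>\ell$ | $2(n-z)$, $2(n-m)$, $-2m$ |

The fourth eigenvalue is $2a$. The fifth is $2T'/\bar\omega$ at $u=\pm1$, and $-u(1-x)(\alpha+\omega\beta/x)/(\omega-x)$ at $u=u_\pm$.

**II. Points with $A>0$ and $q\neq0$.** In each case $W=2\ell(1-mz)$.

| Label | Coordinates | Existence | Stability |
|---|---|---|---|
| $E_1$ | $u=m=n=z=1$, $k=4(1-C)$ | $\ell<C<1$ | unstable; three stable and two zero eigenvalues |
| $E_2$ | $u=m=1$, $n=z$, $k=0$, $h=\frac{2\ell}{C+\ell-1}$ | $\max(1,\ell)<C<\ell+1$ | index 1 |
| $E_3$ | $u=m=-1$, $n=z$, $k=0$, $h=\frac{2\ell}{1-C-\ell}$ | $C<\ell<1-C$ | index 3 |
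| $S_1$ | $n=z=u=\sqrt{x_8}$, $m=M(u)$, $k=0$ | $C>\max(1,\ell)$ | index 1 if $u<s$; index 2 if $u>s$ |
| $S_0$ | $n=u\in(0,1)$, $m=1/z=M(u)$, $k=0$, $c(x)=C>2\ell/D$ | $C>\max(1,\ell)$ and $M(n_2)>m_2$; unique | sink if $u<s$; index 1 if $u>s$ |

**III. Points with $A=0$.** Here the eigenvalues refer to $\eta$.

| $(\Sigma,U,w)$ | Four eigenvalues |
|---|---|
| $(0,0,0)$ | $-1,-1,1,1$ |
| $C\Sigma^2+U^2=1$, $w=0$ | $0,\ 2,\ 2+\Sigma-U/\sqrt\ell,\ 2+2\Sigma$ |
| $\Sigma=-\frac1{2C}$, $U=\frac1{2\sqrt\ell}$, $w^2=\frac1{4C}+\frac1{4\ell}-1>0$ | $2w^2,\ 2w^2,\ 2+4w^2,\ \frac{C-\ell}{2C\ell}$ |

These occur with $v=\pm1$, and with every $v$ when $\gamma\Sigma+2\omega=0$. The fifth eigenvalue is $-2(\gamma\Sigma+2\omega)/\bar\omega$.

For $C=\ell$ or $C=1$ the only further equilibria form the curves described in the proof.

*Proof.* For $A>0$ the equilibrium conditions are (2.4) together with
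$$k(m-n)=W(n-z)=qa=(1-x)T'=0,\qquad W=2\ell(1-mz).$$
The cases are treated in §§4.1.1–4.1.4.

#### 4.1.1 Invariant set $q=0$

Here $n=\ell z/C$. If $W>0$, then $n=z$, so $n=0$ or $C=\ell$. The first alternative gives $Q_0$. The second gives $k=h(h-2\ell n)$, and hence the curves $h=2\ell n$ and $m=n$.

If $W=0$, then $mz=1$, and (2.4) reads $k=(m^2-m_2^2)(1+\ell z^2/C)$. The alternatives $m=n$ and $k=0$ give $Q_1$ and $Q_2$.

On $q=0$ the equations for $(k,W,z)$ do not involve $u$. The Jacobian is therefore block triangular, and (2.2) gives the fourth and fifth eigenvalues. Each of $k,W$ that vanishes gives its eigenvalue through (2.1). The remaining blocks are these.

- At $Q_0$: $\delta z'=-2m\,\delta z-\delta W/\ell$ and $\delta W'=4\ell(\ell/C-1)\delta z$.
- At $Q_1$: $\delta z'=-2z\,\delta h$ and $\delta k'=-2k\,\delta h+4km^2\delta z$, where $\delta h=\delta k/(4m)+\frac12(C+\ell)\delta z$.
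- At $Q_2$: on $q=W=0$ the constraint is
$$h^2=(m_2+n)^2+k+\tfrac\ell C(1-m_2z)^2.\tag{4.1}$$
So $\partial m/\partial z=0$, and the eigenvalue is $-2m$.

#### 4.1.2 Invariant sets $v=\pm1$ with $q\neq0$

The equations are unchanged when $y,h,m,n,z,u,q$ all change sign. So we take $u=m=1$ and $q>0$, and allow either sign of $h=1+n$. The constraint is $(1-C)h^2=k-W+\ell(1-z)^2$, and the $u$-eigenvalue is $2(n-1)$.

Let $W=0$. Then $z=1$ and $k=(1-C)h^2$. For $C=1$ this is a line of equilibria. Otherwise $n=1$, which is $E_1$. Its $u$- and $W$-eigenvalues vanish, and its $(k,z,q)$ block has polynomial
$$\mu^3+2\mu^2+4(1-C)(1+\ell/C)\mu+8(1-C)(1-\ell/C).$$
This block is stable by the Routh–Hurwitz criterion. However, an orbit with $u<1$ that stayed near $E_1$ would have $F'$ below a negative constant by (2.6), while $F>0$. So $E_1$ is unstable.

Let $W>0$. Then $n=z<1$, $k=0$ and $h=2\ell/(C+\ell-1)$. The condition $q=2n(C-\ell)>0$ gives the range of $E_2$ if $h>0$, and that of $E_3$ if $h<0$. The $k$- and $u$-eigenvalues are negative. With $\kappa=W(C-\ell)/(C\ell)$, the $(W,z,q)$ block has polynomial
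$$\mu^3+2\mu^2-\kappa(1+C-\ell)\mu-2\kappa(1+\ell-C).$$
For $h>0$ it has one unstable and two stable roots. For $h<0$ Routh's criterion gives two unstable roots and one stable root, and reversing $y$ gives index 3.

#### 4.1.3 General case $q\ne0$, $|v|<1$

**Existence.** Here $a=\epsilon=0$. Since $h=M+u>0$, we have $u>0$ and $m>n$, so $k=0$. Also
$$R_u(u)=D+2x,\qquad R_u(-u)=2-D,\qquad R_u(-1/M)=(D+2x)(2-D)/D^2 .$$
If $W>0$, then $z=u$ and $W=\ell(2-D)$. The constraint gives $x=x_8$, and $q>0$ means $C>\ell$. This is $S_1$.

If $W=0$, then $z=1/M$, and $q>0$ means $CD>2\ell$. The identity
$$CR_u(u)+\ell R_u(-1/M)-(M+u)^2=(D+2x)\,(C-c(x))\tag{4.2}$$
turns the constraint into $c(x)=C$.

At a root with $CD\ge2\ell$ we have $(D+2x)/(4x)\ge\ell(D+2)/D^2$, so $\ell/D^2<1/(4x)$. This gives $C>1$, and $D<2$ gives $C>\ell$. Using $\alpha x\le D-1$, it also gives
$$c'(x)=-\frac\beta{4x^2}+\frac{\alpha\ell(4-D)}{D^3}<\frac1{4x^2}\left[\frac{(D-1)(4-D)}D-\beta\right]\le0 .$$
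So there is at most one admissible root.

Now let $C>\max(1,\ell)$, and let $x_0<1$ solve $CD=2\ell$. For positive $x\in[x_0,1)$,
$$2x\,(c(x)-C)=\frac D2+x-2Cx-2\ell x\,\frac{2-D}{D^2}\ \ge\ \frac\ell C\left(1-\frac x{n_2^2}\right),\tag{4.3}$$
with equality exactly at $x_0$. Since $c(1)<C$ and $c(0^+)=\infty$, a root exists exactly when $x_0<n_2^2$. This is the condition $M(n_2)>m_2$. Inequality (4.3) also shows that $u>n_2$ at $S_0$.

**Stability.** The $k$-eigenvalue $2(n-m)$ is negative at both points. So is the $W$-eigenvalue $2(u-z)$ at $S_0$. For the other directions, take perturbations proportional to $e^{u\sigma y}$ and set
$$J=\frac{\delta q}q,\qquad\nu=\frac{\delta u}u,\qquad L=J-\frac{\delta z}z,$$
$$\tau=\frac{\ell z}{Cn},\quad\chi=\frac{\omega-x}{1-x},\quad B_\pm=\frac\beta x\pm\alpha,\quad\vartheta=\frac{2Cu}h,\quad g=\vartheta(1-\tau)\frac{1-x}x .$$
Then $\delta n=u(J-\tau L)$ and $\gamma\,\delta X=\omega J-\chi\nu$. Equation (2.3) gives $h=2Cu+\ell z(z-u)/u$. Thus $0<\tau<1$ and $0<\vartheta\le1$, with $\vartheta=1$ at $S_1$. At $S_1$ we eliminate $\delta W=2W(1-\tau)L/\sigma$.

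Equation (2.7) now gives $2\,\delta m/u=g(\delta X-\alpha\tau L/\Theta)$. Here and below,
$$(\Theta,\Lambda)=(B_+,\ \sigma+B_+)\text{ at }S_0,\qquad(\Theta,\Lambda)=(\sigma,\ \sigma+B_+-2\alpha g/\sigma)\text{ at }S_1 .$$
The linearized equations for $X$, $\ln(q/z)$ and $\ln q$ are
$$\begin{pmatrix}\omega\sigma+\bar\omega&-\chi\sigma-\bar\omega&-\bar\omega\tau\\-B_+&B_-&\Lambda\\\sigma+g\omega/\gamma&B_--g\chi/\gamma&-g\alpha\tau/\Theta\end{pmatrix}\begin{pmatrix}J\\\nu\\L\end{pmatrix}=0 .$$
Put $b_1=\bar\omega+\omega B_->0$ and $\Gamma=\omega B_--\chi B_+=\bar\omega(1+x)/(1-x)$. Expanding along the last row, minus the determinant equals
$$\Lambda(\chi\sigma^2+b_1\sigma+\bar\omega B_-)-\bar\omega\tau B_-(\sigma+B_+)+g\alpha\left[(\omega-\chi)\Lambda-\tau\Gamma+\frac\tau\Theta(\sigma\Gamma-2\alpha\bar\omega)\right].$$

At $S_1$, multiplication by $\sigma$ gives the characteristic polynomial
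$$(\sigma^2+B_+\sigma-2\alpha g)\left(\chi\sigma^2+b_1\sigma+\bar\omega(1-\tau)\frac\beta x\right)-2\alpha g\tau\bar\omega\frac\beta x .$$
By Lemma 1.2 the index is 1 for $\chi>0$ and 2 for $\chi<0$.

At $S_0$ the polynomial is $(\sigma+B_+)(\chi\sigma^2+b_1\sigma+b_0)-d$, where
$$b_0=\bar\omega(1-\tau)\left[B_-+\alpha\vartheta\Big(1+\tau\frac{1+x}D\Big)\right],\qquad d=\bar\omega(1-\tau)\frac{2\alpha\vartheta\tau}x\left[1+x+\frac{\alpha x(1-x)}D\right].$$
Since $D\ge1+x\ge2\alpha x$ and $DB_->1-x$,
$$\frac{x(B_+b_0-d)}{\bar\omega(1-\tau)}=DB_-+\alpha\vartheta\left[D-\tau(1+x)-\frac{2\alpha\tau x(1-x)}D\right]>0 .$$
By Lemma 1.2 the index is 0 for $\chi>0$ and 1 for $\chi<0$.

#### 4.1.4 Invariant set $A=0$

Put $\Delta=C\Sigma^2+U^2+w^2$. On $A=0$ the system of [1] reads
$$\Sigma_\eta=(\Delta-1)\Sigma+\frac{w^2}C,\qquad U_\eta=(\Delta-1)U-\frac{w^2}{\sqrt\ell},\qquad w_\eta=\Big(\Delta+1+\Sigma-\frac U{\sqrt\ell}\Big)w,$$
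$$v_\eta=\frac{v(1-v^2)(\gamma\Sigma+2\omega)}{v^2-\omega}.$$
The $A$-eigenvalue is $\Delta+1+2\Sigma$. Moreover $K=1-\Delta+2w^2$ obeys $K_\eta=2\Delta K$. So an equilibrium has $\Delta=0$ or $\Delta=1+2w^2$. Substitution and differentiation give table III. ∎

### 4.2 Sinks

**Theorem 4.2.** There is no hyperbolic sink if $C\le\ell$ or $C^2+C\ell=2\ell$. Otherwise let $Q=Q_1$ if $C^2+C\ell<2\ell$ and $Q=Q_2$ if $C^2+C\ell>2\ell$, and evaluate $G$ at $Q$. The hyperbolic sinks are exactly:

1. $Q$ with $u=\max(-1,u_-)$, if $G>-2\omega b$ and $G\ne1-3\omega$;
2. $Q_2$ with $u=1$, if $C>1$;
3. for $C>1$ and $\gamma>1$, at most one *subsonic sink*, namely
   - $S_0$, if $M(n_2)>m_2$, $C(\beta+\alpha\omega)>2\ell$ and $C>c(\omega)$;
   - $Q_2$ with $u=u_+$, if $M(n_2)<m_2$ and $G>2\omega b$.

For dust only case 2 occurs.

*Proof.* In tables II and III only $S_0$ can be a sink. Since $c-C$ changes from positive to negative at its root, the stated conditions say that $S_0$ exists and has $x<\omega$.

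In table I the first three eigenvalues are stable only at $Q$ with $C>\ell$. There $mn=\ell/C<1$ and $n\le m$, so $n<1$. Also $m>1$ exactly when $C>1$, because $m_2^2-1=(C-1)(1+\ell/C)$.

As a function of $u$, $T'$ decreases on each half-line. It equals $\pm2\omega b-G$ at $u=\pm s$, and $1-3\omega-G$ at $u=-1$.

For $u<0$ we have $a<0$. The fifth eigenvalue is negative at $u=-1$ when $T'<0$, and at $u_-$ when $u_-<-s$. This gives case 1.

At $u=1$ we have $a=1-m$ and $T'=2\omega(1-m)-\bar\omega(1-n)$. This gives case 2.

At $u_+$ the fifth eigenvalue is negative exactly when $u_+<s$, that is, $G>2\omega b$. There $2\omega a=\bar\omega(u_+-n)$. This is negative exactly when $T'<0$ at $u=n$, that is, $M(n)<m$. ∎

### 4.3 Solutions with a regular centre

**Theorem 4.3.** Let $1<\gamma<2$.

1. Suppose the subsonic sink exists. For every small $\rho_0>0$ there is $W_1>0$ such that the regular-centre solutions with $0\le W_0<W_1$ are global and subsonic, and converge to that sink.
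2. Let $C>1$, $W_0=0$ and $0<\gamma\rho_0<2C-4\ell/\beta$. The regular-centre solution is global and converges to $S_0$ if $C>c(\omega)$. It reaches the sonic surface if $C<c(\omega)$.

The proof uses an invariant region. Assume $C>1$, and put
$$Z=\frac1{M(n)}=\frac{2n}{\beta+\alpha n^2},\qquad\zeta=\alpha Z+(1-\alpha)z,\qquad m_0=\max\big(b,\sqrt{2/3}\big).$$
Let $\mathcal U$ be the set where $W=0$, $k>0$, $q>0$ and
$$0<n<u<s,\qquad Z<z<1/m_0,\qquad m\zeta<1.\tag{4.4}$$
On its closure $h^2\ge CR_s(n)$. We have $R_s(n)\ge(n+b)^2$, and also $R_s(n)\ge1+3n^2\ge(n+\sqrt{2/3})^2$. Hence
$$m\ge\sqrt C\,m_0.\tag{4.5}$$

**Lemma 4.4.** A solution can leave $\mathcal U$ only through $u=s$.

*Proof.* Consider a first exit with $u<s$. There $k,q,u,z,n$ are positive. By (4.5), $z'<0$ when $z=1/m_0$, so the exit is not through that face.

Let $\tau=\ell z/(Cn)\in(0,1)$ and $\bar m=(1-\tau)M(u)+\tau/z$. Then $n'=2n(\bar m-m)$ and $\bar m\ge m_0>n$. With $H=h-C(n+u)$, equations (2.7) and (2.3) read
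$$hm'=-Hn'+\ell(z-u)z'+\tfrac12\bar\omega\rho\epsilon-k(m-n),\qquad2nH=m'+n'+k+2\ell z(z-u).$$
Eliminate $H$ and set $f=zM(u)-1$. This gives
$$(\bar m+n)m'=-2n(\bar m-m)^2-k(\bar m-n)-\frac{q\tau uf^2}z+\frac{\alpha q(1-x)}2\Big(\frac\epsilon u-\tau f\Big).\tag{4.6}$$

Next define
$$E=1-ZM(u)=\frac{\beta-\alpha nu}{\beta+\alpha n^2}\,\frac\epsilon u,\qquad\kappa=\frac{\beta-\alpha n^2}{\beta+\alpha n^2}.$$
The inequality $(\beta-\alpha\omega)/(\beta+\alpha\omega)\ge4/5$ is equivalent to $(1-3\omega)^2\ge0$. Hence $\frac45\le\kappa<1$ and $\frac45\frac\epsilon u\le E\le\frac\epsilon u$. Moreover $-f\le E$, and
$$\frac{2n(1-x)}{\bar m+n}\le\frac52\,n(1-n)\le\frac58 .$$
Since $q=2Cn(1-\tau)$ and $k>0$, equation (4.6) gives
$$m'<\tfrac58\,\alpha C(1-\tau)\,\epsilon/u .$$

From $Z\le z$ we get $mZ\le1$ and
$$Z'=2\kappa Z(\bar m-m)\le2\kappa\,[1-mZ-(1-\tau)E].$$
Therefore $\zeta'\le2(1-m\zeta)-\frac85\alpha(1-\tau)E$. On the face $m\zeta=1$, using $m^2\ge2C/3$,
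$$m\,(m\zeta)'=m'+m^2\zeta'<\alpha C(1-\tau)\frac\epsilon u\Big(\frac58-\frac{64}{75}\Big)\le0 .$$
So $m\zeta<1$ at the exit, and hence $mZ<1$.

If $z=Z$, then $(z-Z)'\ge2(1-\kappa)(1-mZ)>0$. If $n=u$, then $a>0$ and $n'\le2ua$, while $u'=2ua\,\omega(1-x)/(\omega-x)>2ua$. No face allows an exit. ∎

**Lemma 4.5.** If $S_0$ exists and is subsonic, then $T'<0$ at every point with $u=s$, $W=0$ and $k,q\ge0$ that satisfies the non-strict form of (4.4).

*Proof.* Suppose $T'\ge0$, that is, $\alpha\epsilon\le(1-\alpha)a$. Then $a\ge0$. Put $z_s=1/M(s)$ and $h_s=M(s)+s$. We have $h=h_s-a-\epsilon$ and $b-z_s=\alpha(1-\alpha)z_s$. Subsonicity of $S_0$ gives $C>c(\omega)$ and $\ell z_s<Cs$.

From $m\zeta\le1$, $Z\ge nz_s/s$ and $z_s\le b\le m$,
$$(1-\alpha)(z-z_s)\le\frac{az_s}m+\frac{\alpha\epsilon z_s}s\le2a .$$
Consequently
$$C(s+b)\epsilon+\ell(b-z_s)(z-z_s)\le Cs\,[2\epsilon+\alpha\epsilon+2\alpha a]\le2Cs(a+\epsilon).$$

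The function $\mathcal H(n,z)=\sqrt{CR_s(n)+\ell R_s(-z)}$ is convex. Its value $\mathcal H_s$ at $(s,z_s)$ satisfies $\mathcal H_s^2\ge2Csh_s$, and $\mathcal H_s>h_s$ by (4.2). The tangent plane there gives
$$h\ge\mathcal H(n,z)\ge\mathcal H_s-\frac{2Cs(a+\epsilon)}{\mathcal H_s}\ge\frac{\mathcal H_s}{h_s}\,h>h,$$
a contradiction. ∎

**Lemma 4.6.** A solution in $\mathcal U$ converges to $S_0$ if $S_0$ is subsonic. It reaches the sonic surface if $S_0$ is supersonic.

*Proof.* In $\mathcal U$ we have $m-n\ge b-s>0$, so $k$ decays exponentially. Also $\gamma\rho\le q/u<2C$. So $h$ is bounded, and the solution is global or reaches the sonic surface. Lemma 4.5 excludes the second possibility when $S_0$ is subsonic.

Suppose it is global. Then $u$ and $z$ stay away from zero, because their derivatives are positive when they are small. So do $n$ and $q$, because $X$ increases. For a constant $c_0$, the bounded function $\ln(q^2/z)+c_0X$ has derivative
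$$2\,[M(n)-m]+2\,[M(n)-1/z]+\big[c_0\alpha\epsilon-4(M(n)-M(u))\big].$$
The first two terms are nonnegative, and the third is at least $\epsilon$ for large $c_0$. All three therefore tend to zero along a sequence.

By (4.2), any limit point of that sequence is $S_0$. This is impossible if $S_0$ is supersonic. If $S_0$ is subsonic, it is a sink and the solution converges to it. ∎

*Proof of Theorem 4.3.* In part 2, $C\beta>2\ell$, so $S_0$ exists. It is subsonic for $C>c(\omega)$ and supersonic for $C<c(\omega)$. At the centre, Lemma 2.1 gives
$$\lim\frac nu=\lim\frac Zz=\frac{\gamma\rho_0}{2C}+\frac{2\ell}{C\beta}<1,\qquad\lim mz=\frac23 .$$
So the solution starts in $\mathcal U$, and Lemma 4.6 applies.

For part 1, consider first the solution with $\rho_0=W_0=0$. By (4.1), $m>m_2>1$ along it. Hence $0<z<1/m_2$, $n<n_2<1$ and $k\to0$. For $k=0$ the function $1-mz$ is positive on $0\le z<1/m_2$, by §4.1.1. So $z\to1/m_2$, and $G$ converges from above to its value $G_2$ at $Q_2$.

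Next, $G_2>2\omega b$. If the sink is $Q_2$, this is part of the hypothesis. If the sink is $S_0$, then $n_2<s$ by (4.3), and $M(n_2)>m_2$. So Lemma 4.5 applies to $Q_2$ with $u=s$ and gives the inequality. By (2.2), the solution stays subsonic and $u\to u_+$.

If the sink is $Q_2$, continuous dependence and the openness of its basin finish the proof. If the sink is $S_0$, then $n_2<u_+<s$, and the limit point satisfies (4.4) strictly. So the solutions with $W_0=0$ and small $\rho_0>0$ enter $\mathcal U$ and converge to $S_0$. Since $S_0$ is a sink in all five dimensions, the same holds for small $W_0>0$. ∎

### 4.4 Discussion

Points of type $Q_j$ and $E_j$, and those of table III with $v=\pm1$, occur in the invariant sets studied in [1]. The points $S_0$ and $S_1$ lie outside all of those sets and have no counterpart at $C=1$. Both reduce to $P_8$ as $\lambda\to0$.

The scalar field lowers the threshold, since
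$$c(\omega)=C_*-\frac{\gamma(2-\gamma)^2\lambda^2}{2(6\gamma-\gamma^2-4)^2}.$$
For radiation with $\lambda^2\le2$, the point $S_0$ is a sink exactly when $C_2>\frac74-\frac3{50}\lambda^2$.

## 5. Conclusions

The equilibrium problem left open in [1] is solved for all $C_2>0$, $\lambda>0$ and $1\le\gamma<2$. The only hyperbolic sinks are the three kinds in Theorem 4.2, and none has inflow unless $C_2>\max(1,\lambda^2/2)$. For the fluid alone with $1<\gamma<2$ and $C_2\neq1$, every solution that avoids the sonic surface converges to one of four equilibria. Regular solutions of that kind exist exactly when $C_2\ge C_*$.

Three questions are not settled here. With a scalar field we have not classified every orbit, so global subsonic solutions are not excluded when there is no subsonic sink. We have not studied nonlinear stability at bifurcation values of the parameters. Nor have we treated continuation through the sonic surface.
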